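\documentclass[12pt]{amsart}

\usepackage{amsfonts,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\alph*)}}

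\begin{document}

\title[Invariants of strongly solvable spherical subgroups]
{A direct computation of the invariants\\ of strongly solvable spherical subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A spherical subgroup lying in a Borel subgroup of a complex reductive group can
be described by its active roots, by its homogeneous spherical datum, and, if it
is wonderful, by its admissible map. We give a short proof of Avdeev's formulas
for passing between these descriptions. It rests on a degree estimate for
derivations of a toric variety and on a factorization of $2 \times 2$ matrices,
and it needs neither the structure theory of active roots nor the theory of
spherical systems. The Avdeev--Gorfinkel formula for the weights of colors and
Luna's 1993 classification are obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected reductive group $G$ over $\CC$ with a Borel subgroup~$B$.
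One calls a subgroup $H \subset G$ \textit{spherical} when some $B$-orbit is open
in $G/H$, and \textit{strongly solvable} when $H$ is conjugate to a subgroup
of~$B$. Subgroups with both properties have been classified three times. Luna
\cite{Lu93} described the wonderful ones by integer matrices called admissible
maps. The classification of all spherical subgroups, initiated in \cite{Lu01},
attaches to $H$ its homogeneous spherical datum. Avdeev \cite{Avd11} described
$H$ by its diagonalizable part and its active roots, which record the root
subspaces missing from the Lie algebra of~$H$.

The main result of Avdeev's paper \cite{Avd15} is a dictionary between these
descriptions. Its central statement, \cite[Theorem~5.28]{Avd15}, expresses the
homogeneous spherical datum through the active roots. The opposite passage is
\cite[Proposition~5.38, Theorem~5.39]{Avd15}, and the passages to and from
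admissible maps are \cite[Theorems~5.31,~5.34]{Avd15}. Our purpose is to give a
simpler proof of the whole dictionary, for arbitrary $G$ and without assuming $H$
connected. The three parts are Theorems~\ref{thm_main}, \ref{thm_converse},
and~\ref{thm_AM} below, respectively.

The proof in \cite{Avd15} has several substantial inputs. The weight lattice and
the colors are read off from the extended weight semigroup of $G/H$. This
semigroup was found by Avdeev and Gorfinkel \cite{AG}, who constructed
$H$-semi-invariant vectors by means of the structure theory of active roots
from~\cite{Avd11}. The fact that all spherical roots are simple roots is obtained
through spherical closures and wonderful varieties. The recovery of the active
roots depends on the list, established in \cite{Avd11}, of possible relative
positions of two maximal active roots. Later, Avdeev \cite{Avd21} deduced the
result of \cite{AG} from general theorems on subgroups regularly embedded in
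parabolic subgroups, which removes the construction of semi-invariant vectors
from the first of these steps.

The work closest to ours in method is that of Gandini and Pezzini
\cite[\S\,2]{GP}. Continuing Luna's toric approach, they view the fiber of $G/H$
over the flag variety as an affine toric variety, on which root subgroups act
through Demazure roots \cite{Dem,Li}. They identify its weight lattice and
invariant divisors with the weight lattice and a part of the colors of~$G/H$. For
the characterization of active roots they quote \cite[Theorem~5.34]{Avd15}.
Pezzini \cite[Theorem~13.1]{Pe17} showed, for arbitrary parabolic subgroups, that
the valuation cone can be found on the fiber, and in \cite{Pe26} he related it to
the action of the unipotent radical.

We start from the same toric variety, prove the little that we need about it, and
add two arguments. The first (Proposition~\ref{prop_roots}) is an induction
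governed by a degree function. It shows that a Demazure root which is a sum of
simple roots acting non-trivially on the fiber is itself a root of $G$ acting
non-trivially. This replaces the structure theory of active roots. The second
(Lemma~\ref{lemma_formula}) is a closed formula for the action of a negative
simple root subgroup on a $B$-semi-invariant function, from which the colors and
the invariant valuations are read off together. This replaces the extended weight
semigroup, spherical closures, and spherical systems. Studying colors one simple
root at a time is of course a classical idea; see~\cite{Lu97}.

Apart from textbook facts on algebraic groups, the proof of
Theorem~\ref{thm_main} quotes only a linearization lemma for quotients of
unipotent groups. Two classification theorems that \cite{Avd15} recalls from the
literature, namely the axioms for sets of maximal active roots and the
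classification of arbitrary spherical subgroups, are neither used nor reproved
here.

The plan is the following. In \S\,\ref{sect_invariants} we define the invariants.
The toric fiber and the active roots are studied in \S\,\ref{sect_toric}. In
\S\,\ref{sect_computation} we compute the homogeneous spherical datum and invert
the computation. Admissible maps are treated in \S\,\ref{sect_1993}, which also
contains a short proof of Luna's 1993 classification.

\medskip

\textbf{Some notation and conventions.}

Varieties and groups are algebraic over~$\CC$, and subgroups are closed. Gothic
letters stand for Lie algebras. A group acting on a variety acts on functions by
$(gf)(x) = f(g^{-1}x)$.

$\ZZ^+ = \{0,1,2,\ldots\}$;

$\mathfrak X(L)$ is the additively written character group of a group~$L$;

$T \subset B$ is a maximal torus, and $B^-$ is the Borel subgroup with
$B \cap B^- = T$;

$U$, $U^-$ are the unipotent radicals of $B$, $B^-$, and $o = eB^- \in G/B^-$;

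$\Delta^+ \supset \Pi$ are the sets of positive and simple roots;

$e_\beta$ is a root vector for a root $\beta$,
$u_\beta(\zeta) = \exp(\zeta e_\beta)$, and $U_\beta = u_\beta(\CC)$;

$\alpha^\vee$, $\varpi_\alpha$, $s_\alpha$, $P_\alpha \supset B$ are the coroot,
fundamental weight, reflection, and minimal parabolic subgroup attached to
$\alpha \in \Pi$;

$\Supp \mu$ is the set of simple roots occurring in $\mu \in \ZZ^+\Pi$.

For $\alpha \in \Pi$, we normalize $e_{\pm\alpha}$ so that $u_\alpha$,
$u_{-\alpha}$, $\alpha^\vee$ are the images of the standard one-parameter
subgroups under a homomorphism $\SL_2 \to G$.

\section{The combinatorial invariants} \label{sect_invariants}

\subsection{Homogeneous spherical data}

Let $X$ be a spherical homogeneous space of~$G$. The weights of
$B$-semi-invariant rational functions on $X$ form the \textit{weight
lattice}~$\Lambda_X$. Such a function is determined by its weight up to a scalar,
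so every discrete $\QQ$-valued valuation of $\CC(X)$ over $\CC$ gives an element
of $\mathcal Q_X = \Hom_\ZZ(\Lambda_X,\QQ)$. The elements given by $G$-invariant
valuations form the \textit{valuation cone}~$\mathcal V_X$. The set $\Sigma_X$ of
\textit{spherical roots} is the minimal set of primitive elements of $\Lambda_X$
such that
\[
\mathcal V_X = \{ q \in \mathcal Q_X \mid \langle q, \sigma \rangle \le 0
\text{ for all } \sigma \in \Sigma_X \}.
\]
The set $\Pi^p_X$ consists of those $\alpha \in \Pi$ for which $P_\alpha$
preserves the open $B$-orbit.

A \textit{color} is a $B$-stable prime divisor $D \subset X$. The element of
$\mathcal Q_X$ given by $\ord_D$ is denoted by~$\varkappa(D)$. We write
$\mathcal D_X$ for the set of colors, $\mathcal D_X(\alpha)$ for the set of
colors moved by~$P_\alpha$, and $\mathcal D^a_X$ for the union of the
$\mathcal D_X(\alpha)$ over $\alpha \in \Pi \cap \Sigma_X$. The
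\textit{homogeneous spherical datum} of $X$ is
$(\Lambda_X, \Pi^p_X, \Sigma_X, \mathcal D^a_X)$, the last set being equipped
with~$\varkappa$.

\subsection{Active roots} \label{subsec_active}

By the Levi decomposition, any subgroup of $B^-$ is $B^-$-conjugate to a subgroup
$H = S \ltimes N$ with $S \subset T$ and $N \subset U^-$. Such an $H$ is called
\textit{standardly embedded in}~$B^-$. Let
$\tau \colon \mathfrak X(T) \to \mathfrak X(S)$ be the restriction map. Following
\cite{Avd11}, we call $\beta \in \Delta^+$ \textit{active} if
$e_{-\beta} \notin \mathfrak n$. Let $\Psi$ be the set of active roots, and put
\[
\Phi = \tau(\Psi), \qquad
\Psi_\varphi = \Psi \cap \tau^{-1}(\varphi) \quad (\varphi \in \Phi), \qquad
\Pi_0 = \bigcup_{\beta \in \Psi} \Supp \beta.
\]
The sets $\Psi_\varphi$ are the \textit{equivalence classes} of active roots. We
fix a root $\beta_\varphi$ in each~$\Psi_\varphi$.

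\section{Active roots and the toric fiber} \label{sect_toric}

From here until the end of \S\,\ref{subsec_datum}, $H = S \ltimes N$ is a
spherical subgroup of $G$ standardly embedded in~$B^-$. We put $X = G/H$ and
$Z = B^-/H$.

\subsection{Coordinates on the fiber} \label{subsec_coordinates}

The material of this subsection is known; compare \cite[Theorem~1]{Avd11} and
\cite[\S\,2.1]{GP}.

The projection $p \colon X \to G/B^-$ has fiber $Z$ over~$o$, and
$(u,z) \mapsto uz$ identifies $U \times Z$ with the open set $X_0 = p^{-1}(Uo)$.
So the sphericity of $H$ means that $T$ has an open orbit in~$Z$. Next, $Z$ is
the quotient of $T \times U^-/N$ by~$S$, which acts on $U^-/N$ by conjugation.
Hence $S$ has an open orbit in $U^-/N$.

By \cite[Lemma~1.4]{Mon}, the variety $U^-/N$ is $S$-equivariantly isomorphic to
the module $\mathfrak u^-/\mathfrak n$. This module is spanned by the nonzero
images of the $e_{-\beta}$, $\beta \in \Psi$, so its set of weights is~$-\Phi$.
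Because of the open orbit, no non-constant Laurent monomial in weight coordinates
is $S$-invariant. Therefore the weights have multiplicity one and are linearly
independent over~$\ZZ$. Thus $\CC[U^-/N]$ is a polynomial ring in variables
$y_\varphi$ of $S$-weight~$\varphi$, where $\varphi \in \Phi$.

Put $\Lambda = \tau^{-1}(\ZZ\Phi)$ and $\Gamma = \tau^{-1}(\ZZ^+\Phi)$. Define
$q_\varphi \in \Hom_\ZZ(\Lambda,\ZZ)$ by
\begin{equation} \label{eqn_q}
\tau(\mu) = \sum_{\varphi \in \Phi} \langle q_\varphi, \mu \rangle \varphi
\qquad (\mu \in \Lambda).
\end{equation}
(In \cite{Avd15}, the number $\langle q_\varphi, \mu \rangle$ is written
$J(\varphi,\mu)$.) For $\mu \in \Lambda$, the formula
\[
f_\mu(tuH) = \mu(t)^{-1} \prod_{\varphi \in \Phi}
y_\varphi(uN)^{\langle q_\varphi, \mu \rangle} \qquad (t \in T,\ u \in U^-)
\]
defines a rational function on $Z$ of $T$-weight~$\mu$, and
$f_\mu f_\nu = f_{\mu+\nu}$. The functions $f_\mu$ with $\mu \in \Gamma$ form a
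basis of $\CC[Z] = (\CC[T] \otimes \CC[U^-/N])^S$. Since
$\Gamma = \Ker \tau \oplus \bigoplus_\varphi \ZZ^+\beta_\varphi$, we have
$Z \simeq T/S \times \CC^\Phi$, with coordinates $f_{\beta_\varphi}$ on the
second factor. The prime divisors $E_\varphi = \{f_{\beta_\varphi} = 0\}$ satisfy
\begin{equation} \label{eqn_ord}
\ord_{E_\varphi} f_\mu = \langle q_\varphi, \mu \rangle.
\end{equation}
Their union is the complement of the open $T$-orbit. Their intersection is the
unique closed $T$-orbit, and it contains~$eH$.

\subsection{The action of root vectors}

For $q \in \Hom_\ZZ(\Lambda,\ZZ)$ and $\nu \in \Lambda$, let $\partial_{q,\nu}$
be the derivation $f_\mu \mapsto \langle q, \mu \rangle f_{\mu-\nu}$ of~$\CC(Z)$.
Evaluating on~$f_\mu$, we get the familiar identity
\begin{equation} \label{eqn_bracket}
[\partial_{q,\nu}, \partial_{q',\nu'}] =
\langle q', \nu \rangle\, \partial_{q,\nu+\nu'} -
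\langle q, \nu' \rangle\, \partial_{q',\nu+\nu'}.
\end{equation}
Up to sign, the Demazure roots of $Z$ are the elements of the pairwise disjoint
sets
\[
R_\varphi = \{ \mu \in \Lambda \mid \langle q_\varphi, \mu \rangle = 1
\text{ and } \langle q_\psi, \mu \rangle \le 0 \text{ for all } \psi \ne \varphi \}
\qquad (\varphi \in \Phi).
\]
For $\beta \in \Delta^+$, let $\partial_\beta$ be the derivation by which
$e_{-\beta}$ acts on~$\CC[Z]$.

We now introduce the degree function. Under conjugation, the weights of $T$ in
$\CC[U^-]$ lie in $\ZZ^+\Pi$. Their heights define a grading of $\CC[U^-]$ with
only the constants in degree~$0$. The \textit{degree} of a nonzero element is the
top degree of its homogeneous components. Let $d_\varphi > 0$ be the degree of
$y_\varphi$, viewed as a function on~$U^-$, and put
\[
d = \sum_{\varphi \in \Phi} d_\varphi q_\varphi.
\]
For $\mu \in \Gamma$, the function $u \mapsto f_\mu(uH)$ on $U^-$ then has degree
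$\langle d, \mu \rangle$.

Parts (a) and (c) of the next lemma are contained in \cite[\S\,2.1]{GP}.

\begin{lemma} \label{lemma_derivations}
Suppose that $\beta \in \Delta^+$ and $\partial_\beta \ne 0$. Then
$\beta \in R_\varphi$ for a unique $\varphi = \varphi[\beta] \in \Phi$, and:
\begin{enumerate}
\item
$\partial_\beta = c_\beta\, \partial_{q_\varphi,\beta}$ for some
$c_\beta \in \CC^\times$;
\item
$\langle d, \beta \rangle > 0$, and hence $d_\psi < d_\varphi$ whenever
$\langle q_\psi, \beta \rangle < 0$;
\item
$\beta$ is active if and only if $\tau(\beta) = \varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The derivation $\partial_\beta$ shifts $T$-weights by~$-\beta$. So
$\beta \in \Lambda$ and $\partial_\beta f_\mu = \ell(\mu) f_{\mu-\beta}$, where
$\ell \colon \Lambda \to \CC$ is additive by the Leibniz rule. For
$\mu \in \Ker\tau$ the function $f_\mu$ is $U^-$-invariant, so $\ell(\mu) = 0$.
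Thus $\ell = \sum_\psi \ell(\beta_\psi) q_\psi$.

Take any $\varphi$ with $\ell(\beta_\varphi) \ne 0$. The function
$\partial_\beta f_{\beta_\varphi}$ is regular, so
$\beta_\varphi - \beta \in \Gamma$. This says that
$\langle q_\varphi, \beta \rangle \le 1$ and
$\langle q_\psi, \beta \rangle \le 0$ for $\psi \ne \varphi$. The pullback
$\CC[Z] \to \CC[U^-]$ commutes with left translations by~$U^-$, and $e_{-\beta}$
lowers degrees in $\CC[U^-]$ because it has weight~$-\beta$. Hence
$\langle d, \beta_\varphi - \beta \rangle < \langle d, \beta_\varphi \rangle$,
that is, $\langle d, \beta \rangle > 0$. This forces
$\langle q_\varphi, \beta \rangle = 1$, so $\beta \in R_\varphi$. In particular,
only one $\varphi$ has $\ell(\beta_\varphi) \ne 0$, and (a), (b) follow.

If $\beta$ is active, then $\tau(\beta) \in \Phi$, so $\tau(\beta) = \varphi$.
Conversely, if $\tau(\beta) = \varphi$, then $f_\beta$ is regular and
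$\partial_\beta f_\beta = c_\beta$ vanishes nowhere. So $U_{-\beta}$ does not
fix~$eH$, and $\beta$ is active.
\end{proof}

For $\alpha \in \Pi$, let $\mathfrak i_\alpha$ be the span of all $e_{-\beta}$
with $\alpha \in \Supp \beta$. Each $e_{-\beta}$, $\beta \in \Delta^+$, is a
nonzero multiple of a commutator
\begin{equation} \label{eqn_commutator}
[e_{-\gamma_k}, [\ldots, [e_{-\gamma_2}, e_{-\gamma_1}] \ldots ]], \qquad
\gamma_1, \ldots, \gamma_k \in \Pi,
\end{equation}
so $\mathfrak i_\alpha$ is the ideal of $\mathfrak b^-$ generated
by~$e_{-\alpha}$.

\begin{lemma} \label{lemma_Pi0}
One has $\Pi_0 = \{\alpha \in \Pi \mid \partial_\alpha \ne 0\}$ and
$\Lambda = \ZZ\Pi_0 + \Ker\tau$.
\end{lemma}

\begin{proof}
By definition, $\alpha \notin \Pi_0$ means $\mathfrak i_\alpha \subset \mathfrak h$.
An ideal of $\mathfrak b^-$ lies in $\mathfrak h$ exactly when it acts trivially
on $B^-/H$. For $\mathfrak i_\alpha$, this means $\partial_\alpha = 0$. Now
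Lemma~\ref{lemma_derivations} gives $\Pi_0 \subset \Lambda$, and so
$\Lambda = \ZZ\Psi + \Ker\tau \subset \ZZ\Pi_0 + \Ker\tau \subset \Lambda$.
\end{proof}

Thus every $\alpha \in \Pi_0$ determines a weight $\varphi[\alpha]$, the only
$\varphi \in \Phi$ with $\langle q_\varphi, \alpha \rangle > 0$. We put
\begin{equation} \label{eqn_rho}
\rho_\alpha = q_{\varphi[\alpha]} \ \text{ for } \alpha \in \Pi_0, \qquad
\rho_\alpha = 0 \ \text{ for } \alpha \in \Pi \setminus \Pi_0.
\end{equation}

\subsection{Description of the active roots}

\begin{proposition} \label{prop_roots}
Suppose that $\varphi \in \Phi$ and $\mu \in R_\varphi \cap \ZZ^+\Pi_0$.
\begin{enumerate}
\item
Exactly one root $\alpha \in \Supp\mu$ satisfies $\varphi[\alpha] = \varphi$. Its
coefficient in $\mu$ is~$1$, and every other $\delta \in \Supp\mu$ satisfies
$d_{\varphi[\delta]} < d_\varphi$ and $\langle q_\varphi, \delta \rangle = 0$.
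\item
One has $\mu \in \Delta^+$ and $\partial_\mu \ne 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take any $\alpha \in \Supp\mu$ with $d_{\varphi[\alpha]}$ maximal. For
$\delta \in \Supp\mu$, the number $\langle \rho_\alpha, \delta \rangle$ is
non-negative by Lemma~\ref{lemma_derivations}(b). So it is $1$ if
$\varphi[\delta] = \varphi[\alpha]$ and $0$ otherwise. Hence
$\langle \rho_\alpha, \mu \rangle$ is the sum of the coefficients in $\mu$ of the
roots $\delta$ with $\varphi[\delta] = \varphi[\alpha]$. This sum is positive and
$\mu \in R_\varphi$, so $\varphi[\alpha] = \varphi$ and the sum equals~$1$. In
particular, the maximum is attained only once, and (a) follows.

(b) We use induction on the height of~$\mu$. If $\mu = \alpha$, apply
Lemma~\ref{lemma_Pi0}. Otherwise choose $\delta \in \Supp\mu$ with
$d_{\varphi[\delta]}$ minimal, and put $\nu = \mu - \delta \in \ZZ^+\Pi_0$.
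By~(a), we have $\delta \ne \alpha$ and $\langle q_\varphi, \nu \rangle = 1$.

Let us check that $\langle q_\psi, \nu \rangle \le 0$ for $\psi \ne \varphi$. This
is clear if $\langle q_\psi, \delta \rangle \ge 0$. If
$\langle q_\psi, \delta \rangle < 0$, then $d_\psi < d_{\varphi[\delta]}$. By
minimality, $\psi \ne \varphi[\gamma]$ for all $\gamma \in \Supp\mu$, so $q_\psi$
is non-positive on $\Supp\mu$ and therefore on~$\nu$.

Thus $\nu \in R_\varphi$. By induction, $\nu \in \Delta^+$ and
$\partial_\nu \ne 0$. Since $\langle q_\varphi, \delta \rangle = 0$,
Lemma~\ref{lemma_derivations}(a) and (\ref{eqn_bracket}) give
\[
[\partial_\delta, \partial_\nu] =
-c_\delta c_\nu \langle \rho_\delta, \nu \rangle\, \partial_{q_\varphi,\mu}.
\]
Here $\langle \rho_\delta, \nu \rangle = \langle \rho_\delta, \mu \rangle - 1 < 0$
because $\varphi[\delta] \ne \varphi$. So the element $[e_{-\delta}, e_{-\nu}]$ of
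weight $-\mu$ acts non-trivially on~$Z$, which proves~(b).
\end{proof}

Together with Lemma~\ref{lemma_derivations}(c), part (b) describes all active
roots.

\begin{corollary} \label{crl_active}
For every $\varphi \in \Phi$, one has
$\Psi_\varphi = \{ \mu \in \ZZ^+\Pi_0 \mid \tau(\mu) = \varphi \}$. \qed
\end{corollary}

For $\beta \in \Psi_\varphi$, let $\pi(\beta)$ be the root $\alpha \in \Supp\beta$
with $\varphi[\alpha] = \varphi$. In \cite{Avd15}, property (b) below serves as
the definition of~$\pi$, and property (a) as the definition of~$\varphi[\alpha]$.
We need the proposition only to know that our notation agrees with that one.

\begin{proposition} \label{prop_pi}
Let $\varphi \in \Phi$ and $\beta \in \Psi_\varphi$.
\begin{enumerate}
\item
$\pi(\Psi_\varphi) = \{\alpha \in \Pi_0 \mid \varphi[\alpha] = \varphi\}$.
\item
$\pi(\beta)$ is the only root $\alpha \in \Supp\beta$ such that, for every
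decomposition $\beta = \beta' + \beta''$ into positive roots, $\beta'$ is active
exactly when $\alpha \notin \Supp\beta'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) If $\varphi[\alpha] = \varphi$, then
$\alpha - \sum_{\psi \ne \varphi} \langle q_\psi, \alpha \rangle \beta_\psi$ lies
in $\Psi_\varphi$ by Corollary~\ref{crl_active}, and its support
contains~$\alpha$. The other inclusion holds by definition.

(b) As $\mathfrak n$ is a subalgebra, at least one of $\beta', \beta''$ is active.
If $\beta' \in \Psi_\psi$, then
$d_\psi = \langle d, \beta' \rangle < \langle d, \beta \rangle = d_\varphi$, since
$d$ is positive on~$\Pi_0$. Proposition~\ref{prop_roots}(a) applied to $\beta'$
then gives $\pi(\beta) \notin \Supp\beta'$. Conversely, if
$\pi(\beta) \notin \Supp\beta'$, then $\pi(\beta) \in \Supp\beta''$. So $\beta''$
is not active, and $\beta'$ is.

Suppose that two distinct roots $\alpha, \delta \in \Supp\beta$ have the stated
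property. In (\ref{eqn_commutator}), the first partial commutator involving both
of them lies in the ideal $[\mathfrak i_\alpha, \mathfrak i_\delta]$, hence so
does~$e_{-\beta}$. Therefore $\beta = \beta' + \beta''$ with
$\alpha \in \Supp\beta'$ and $\delta \in \Supp\beta''$. Neither summand is active,
which is impossible.
\end{proof}

\section{Computation of the invariants} \label{sect_computation}

\subsection{The action of negative simple root subgroups}

Extend $f_\mu$ to $X_0 \simeq U \times Z$ by $f_\mu(uz) = f_\mu(z)$. Up to
scalars, this gives all $B$-semi-invariant rational functions on~$X$, and $f_\mu$
has weight~$\mu$. The complement of the open $B$-orbit in $X$ is the union of the
divisors
\[
D_\varphi = \overline{U E_\varphi} \quad (\varphi \in \Phi), \qquad
D_\alpha = p^{-1}(\overline{B s_\alpha o}) \quad (\alpha \in \Pi).
\]
Each $D_\alpha$ is irreducible because $p$ is locally trivial with irreducible
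fiber. So these divisors are precisely the colors of~$X$.

Let $K = \CC(G/B^-) = \CC(U)$, a $G$-stable subfield of~$\CC(X)$. For
$\alpha \in \Pi$, define $x_\alpha \in \CC[U]$ by writing
$u = u' u_\alpha(x_\alpha(u))$ with $u'$ in the unipotent radical of~$P_\alpha$.

\begin{lemma} \label{lemma_formula}
Let $\alpha \in \Pi$, $\zeta \in \CC^\times$, and $w = 1 - \zeta x_\alpha$. Then
$u_{-\alpha}(\zeta) D_\alpha$ is the closure of the hypersurface
$\{w = 0\} \subset X_0$, and for all $\mu \in \Lambda$
\begin{equation} \label{eqn_key}
u_{-\alpha}(\zeta) f_\mu =
w^{\langle \alpha^\vee - \rho_\alpha,\, \mu \rangle}\,
(w + \zeta c_\alpha f_{-\alpha})^{\langle \rho_\alpha,\, \mu \rangle}\, f_\mu,
\end{equation}
where the middle factor is understood to be $1$ if $\alpha \notin \Pi_0$.
\end{lemma}

\begin{proof}
Let $u = u' u_\alpha(x)$ as above and $z \in Z$. Since $U_{-\alpha}$ normalizes the
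unipotent radical of~$P_\alpha$, the point $u_{-\alpha}(-\zeta) uz$ lies in the
$U$-orbit of $u_{-\alpha}(-\zeta) u_\alpha(x) z$. For $w = 1 - \zeta x \ne 0$ we
have in $\SL_2$
\[
\begin{pmatrix} 1 & 0 \\ -\zeta & 1 \end{pmatrix}
\begin{pmatrix} 1 & x \\ 0 & 1 \end{pmatrix} =
\begin{pmatrix} 1 & x \\ -\zeta & w \end{pmatrix} =
\begin{pmatrix} 1 & x/w \\ 0 & 1 \end{pmatrix}
\begin{pmatrix} 1/w & 0 \\ 0 & w \end{pmatrix}
\begin{pmatrix} 1 & 0 \\ -\zeta/w & 1 \end{pmatrix}.
\]
Hence
\[
(u_{-\alpha}(\zeta) f_\mu)(uz) =
w^{\langle \alpha^\vee, \mu \rangle} f_\mu(u_{-\alpha}(-\zeta/w) z).
\]
If $\alpha \notin \Pi_0$, then $U_{-\alpha}$ acts trivially on~$Z$, and
(\ref{eqn_key}) follows. If $\alpha \in \Pi_0$, then
$\partial_\alpha = c_\alpha \partial_{\rho_\alpha,\alpha}$ with
$\langle \rho_\alpha, \alpha \rangle = 1$, so the binomial formula gives
$\exp(s\partial_\alpha) f_\mu =
(1 + s c_\alpha f_{-\alpha})^{\langle \rho_\alpha, \mu \rangle} f_\mu$
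on $Z$ for $\mu \in \Gamma$. Taking $s = \zeta/w$, we get (\ref{eqn_key}) for
$\mu \in \Gamma$, and then for all $\mu \in \Lambda$ by multiplicativity.

For $w = 0$, the matrix
$\left(\begin{smallmatrix} 1 & x \\ -\zeta & 0 \end{smallmatrix}\right)$ maps into
$s_\alpha B^-$. So $u_{-\alpha}(-\zeta)$ takes the irreducible hypersurface
$\{w = 0\}$ into~$D_\alpha$, which proves the first assertion.
\end{proof}

\subsection{The homogeneous spherical datum} \label{subsec_datum}

We can now prove the main theorem. Recall that $q_\varphi$ and $\rho_\alpha$ are
given by (\ref{eqn_q}) and~(\ref{eqn_rho}).

\begin{theorem}[{Avdeev, \cite[Theorem~5.28]{Avd15}}] \label{thm_main}
Let $H \subset G$ be a spherical subgroup standardly embedded in~$B^-$, and let
$X = G/H$. Then:
\begin{enumerate}
\item
$\Lambda_X = \ZZ\Pi_0 + \Ker\tau$;
\item
$\Pi^p_X = \varnothing$;
\item
$\Sigma_X = \Pi_0$;
\item
$\mathcal D^a_X = \{D_\alpha \mid \alpha \in \Pi_0\} \cup
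\{D_\varphi \mid \varphi \in \Phi\}$, and
\[
\varkappa(D_\varphi) = q_\varphi \quad (\varphi \in \Phi), \qquad
\varkappa(D_\alpha) = \alpha^\vee|_{\Lambda_X} - \rho_\alpha \quad (\alpha \in \Pi).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(a) We have seen that $\Lambda_X = \Lambda$, so this is Lemma~\ref{lemma_Pi0}.

(b) The Schubert divisor $\overline{B s_\gamma o}$, and with it $D_\gamma$, is
moved by $P_\alpha$ exactly when $\gamma = \alpha$. So every $P_\alpha$ moves a
color and, being connected, cannot preserve the open $B$-orbit.

(c) Let $v$ be a $G$-invariant valuation of~$\CC(X)$. The center of $v|_K$ on the
complete variety $G/B^-$ is $G$-stable, hence is all of $G/B^-$. So $v$ vanishes
on~$K^\times$. For $\alpha \in \Pi_0$, formula (\ref{eqn_key}) with $\mu = \alpha$
and $\zeta = 1$ now gives $v(w + c_\alpha f_{-\alpha}) = 0 = v(w)$. Therefore
$v(f_{-\alpha}) \ge 0$, that is, $v(f_\alpha) \le 0$.

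Conversely, let $q \in \mathcal Q_X$ be non-positive on~$\Pi_0$. The graded domain
$A = K \otimes \CC[Z] = \bigoplus_{\mu \in \Gamma} K f_\mu$ has field of
fractions~$\CC(X)$. So the formula
\[
v\Bigl(\sum_\mu k_\mu f_\mu\Bigr) =
\min \{ \langle q, \mu \rangle \mid k_\mu \ne 0 \} \qquad (k_\mu \in K)
\]
defines a valuation of $\CC(X)$ whose image in $\mathcal Q_X$ is~$q$. Let $g$ lie
in $B$ or in some $U_{-\alpha}$, $\alpha \in \Pi$. Then $gK = K$ and, by
(\ref{eqn_key}), for $\mu \in \Gamma$ the function $g f_\mu$ is a $K$-linear
combination of functions $f_\nu$ with $\nu \in \mu - \ZZ^+\Pi_0$. These $\nu$ lie
in~$\Gamma$, as $\mu - k\alpha \in \Gamma$ for
$0 \le k \le \langle \rho_\alpha, \mu \rangle$. Hence $gA \subset A$ and
$v(gF) \ge v(F)$ for all $F \in A$. The same applies to $g^{-1}$, so $g$
preserves~$v$. Such elements $g$ generate~$G$, so $v$ is $G$-invariant.

Thus $\mathcal V_X$ is defined by the inequalities
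$\langle q, \alpha \rangle \le 0$, $\alpha \in \Pi_0$. The roots in $\Pi_0$ are
linearly independent, and they are primitive in $\Lambda$ because
$\langle \rho_\alpha, \alpha \rangle = 1$. This proves~(c).

(d) The value of $\varkappa(D_\varphi)$ is given by~(\ref{eqn_ord}). Let
$g = u_{-\alpha}(\zeta)$ with $\alpha \in \Pi$, $\zeta \ne 0$. Along the
hypersurface $\{w = 0\} \subset U \times Z$, the function $w$ has order~$1$. All
the $f_\nu$ have order $0$ there, and hence so does the middle factor
of~(\ref{eqn_key}). By Lemma~\ref{lemma_formula},
\[
\ord_{D_\alpha} f_\mu = \ord_{gD_\alpha} (g f_\mu) =
\langle \alpha^\vee - \rho_\alpha, \mu \rangle.
\]

It remains to see when $g$ moves~$D_\varphi$. Take $\mu = \beta_\varphi$. Then
$D_\varphi$ is the only component of $\Div f_\mu$ that dominates $G/B^-$, so
$gD_\varphi = D_\varphi$ if and only if $g f_\mu$ vanishes along~$D_\varphi$. If
$\rho_\alpha \ne q_\varphi$, then $\langle \rho_\alpha, \mu \rangle = 0$, and
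$g f_\mu \in K^\times f_\mu$ does vanish there. If $\rho_\alpha = q_\varphi$, then
the middle factor of (\ref{eqn_key}) has a simple pole along~$D_\varphi$, which
cancels the simple zero of~$f_\mu$. As $P_\alpha$ is generated by $B$ and
$U_{-\alpha}$, we obtain
$\mathcal D_X(\alpha) = \{D_\alpha, D_{\varphi[\alpha]}\}$ for $\alpha \in \Pi_0$.
Finally, every $\varphi \in \Phi$ equals $\varphi[\alpha]$ for
$\alpha = \pi(\beta_\varphi)$.
\end{proof}

The result of \cite{AG}, which is the starting point in \cite{Avd15}, is now a
consequence. Suppose that $G = C \times G^{ss}$, where $C$ is a torus and $G^{ss}$
is simply connected semisimple. The preimage in $G$ of a color $D$ has a
$C$-invariant equation $F_D \in \CC[G]$, unique up to a scalar. Let $\lambda_D$ be
its weight for $B$ acting on the left, and let $\chi_D$ be its weight for $H$
acting by $(hF)(g) = F(gh)$. For $G = G^{ss}$, the pairs $(\lambda_D, \chi_D)$ are
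the free generators of the extended weight semigroup \cite[Theorem~2]{AG}.

\begin{corollary}[{Avdeev--Gorfinkel, \cite[Theorem~4]{AG}}] \label{crl_AG}
Put $\lambda_\varphi = \sum_{\alpha \in \pi(\Psi_\varphi)} \varpi_\alpha$. The pair
$(\lambda_D, \chi_D)$ equals $(\varpi_\alpha, -\tau(\varpi_\alpha))$ for
$D = D_\alpha$ and $(\lambda_\varphi, \varphi - \tau(\lambda_\varphi))$ for
$D = D_\varphi$.
\end{corollary}

\begin{proof}
The first claim is the usual description of Schubert divisors: one has
$F_{D_\alpha}(utu^-) = \varpi_\alpha(t)^{-1}$ on $UTU^-$. Let
$\beta = \beta_\varphi$. By Theorem~\ref{thm_main}(d), the function
\[
f_\beta \prod_{\alpha \in \Pi}
F_{D_\alpha}^{\langle \rho_\alpha - \alpha^\vee,\, \beta \rangle}
\]
is an equation for~$D_\varphi$. It has the stated weights because
$\sum_\alpha \langle \alpha^\vee, \beta \rangle \varpi_\alpha = \beta$ and
$\sum_\alpha \langle \rho_\alpha, \beta \rangle \varpi_\alpha = \lambda_\varphi$.
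\end{proof}

\subsection{Computation of the active roots via the homogeneous spherical datum}

Now let $X$ be any spherical homogeneous space. Following Luna (see
\cite[\S\,3.6]{Avd15}), consider two conditions on a subset
$\mathcal D' \subset \mathcal D_X$:
\begin{enumerate}[label=\textup{(L\arabic*)}]
\item
some linear combination of the $\varkappa(D)$, $D \in \mathcal D'$, with positive
coefficients is positive on~$\Sigma_X$;
\item
$|\mathcal D_X \setminus \mathcal D'| = |\Pi|$.
\end{enumerate}
In the situation of Theorem~\ref{thm_main}, the set
$\{D_\varphi \mid \varphi \in \Phi\} \subset \mathcal D^a_X$ satisfies both, the
combination in (L1) being~$d$.

To start from an arbitrary such subset, we use two general facts. The first is
\cite[Theorem~4.4]{Kn91}: if a subspace $\mathcal C \subset \mathcal Q_X$ is
generated as a cone by $\varkappa(\mathcal D')$ and finitely many elements
of~$\mathcal V_X$, then there is an equivariant morphism from $X$ onto a
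homogeneous space $Y$ with $\Lambda_Y = \Lambda_X \cap \mathcal C^\perp$, such that
$\mathcal D'$ is the set of colors dominating~$Y$ and the remaining colors
correspond bijectively to those of~$Y$. The second is that a homogeneous space
with zero weight lattice is projective \cite[\S\,10.1]{Tim}.

\begin{theorem}[{Avdeev, \cite[Proposition~5.38, Theorem~5.39]{Avd15}}]
\label{thm_converse}
Suppose that $\mathcal D' \subset \mathcal D_X$ satisfies \textup{(L1)} and
\textup{(L2)}. Then $X \simeq G/H$, where $H$ is standardly embedded in $B^-$ and
$\mathcal D' = \{D_\varphi \mid \varphi \in \Phi\}$. For every such~$H$:
\begin{enumerate}
\item
$\Ker\tau = \{\mu \in \Lambda_X \mid \langle \varkappa(D), \mu \rangle = 0
\text{ for all } D \in \mathcal D'\}$;
\item
$\Psi_\varphi$ consists of all $\mu \in \ZZ^+\Sigma_X$ with $\tau(\mu) = \varphi$,
that is, with $\langle \varkappa(D_\varphi), \mu \rangle = 1$ and
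$\langle \varkappa(D), \mu \rangle = 0$ for all other $D \in \mathcal D'$;
\item
if $G = C \times G^{ss}$ as above, then $\tau(\varpi_\alpha) = -\chi_{D_\alpha}$
for all $\alpha \in \Pi$, and
$\varphi = \chi_{D_\varphi} - \sum_\alpha \chi_{D_\alpha}$, the sum being over all
$\alpha \in \Sigma_X$ with $\langle \varkappa(D_\varphi), \alpha \rangle = 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (L1), the cone generated by $\varkappa(\mathcal D')$ contains an interior point
of~$-\mathcal V_X$. So the first fact applies with $\mathcal C = \mathcal Q_X$, and
by the second fact $Y = G/P$ with $P$ parabolic. By (L2), $Y$ has $|\Pi|$ colors,
so $Y \simeq G/B^-$. Choose a point of $X$ over $o$ whose stabilizer $H$ is
standardly embedded in~$B^-$. The colors dominating $G/B^-$ are the~$D_\varphi$,
so they form the set~$\mathcal D'$.

Since $\varkappa(D_\varphi) = q_\varphi$ and $\Sigma_X = \Pi_0$, part (a) follows
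from (\ref{eqn_q}), part (b) from Corollary~\ref{crl_active}, and part (c) from
Corollary~\ref{crl_AG} and Proposition~\ref{prop_pi}(a).
\end{proof}

\begin{remark}
Part (c) is the form in which $\tau$ and $\Phi$ are recovered in \cite{Avd15}.
Parts (a) and (b) already give $S$ and $\Psi$, with no condition on~$G$. In turn,
$S$ and $\Psi$ determine $\Lambda$ and the $\rho_\alpha$, and hence determine $H$
up to $T$-conjugacy by Theorem~\ref{thm_pairs} below.
\end{remark}

\section{Relationship with Luna's 1993 classification} \label{sect_1993}

\subsection{Admissible pairs}

The following conditions are Luna's axioms, stated for an arbitrary lattice.

\begin{definition}
Let $\Lambda \subset \mathfrak X(T)$ be a sublattice, and let
$\rho = (\rho_\alpha)_{\alpha \in \Pi}$ be a family in $\Hom_\ZZ(\Lambda,\ZZ)$. The
pair $(\Lambda,\rho)$ is \textit{admissible} if the set
$\Pi_0 = \{\alpha \mid \rho_\alpha \ne 0\}$ lies in $\Lambda$ and, for all
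$\alpha, \beta \in \Pi_0$:
\begin{enumerate}[label=\textup{(AP\arabic*)}]
\item
$\langle \rho_\alpha, \beta \rangle \le 1$, with equality exactly when
$\rho_\alpha = \rho_\beta$;
\item
$\langle \rho_\alpha, \beta \rangle < 0$ implies
$\langle \rho_\beta, \alpha \rangle = 0$;
\item
$\langle \rho_\alpha, \beta \rangle \ge \langle \alpha^\vee, \beta \rangle$ if
$\alpha \ne \beta$.
\end{enumerate}
\end{definition}

In the next proof, the use of the Serre relations and of the absence of cycles in
the Dynkin diagram is taken from Luna's argument, as presented in
\cite[\S\S\,4.3,~4.4]{Avd15}. Working with the affine variety $Z$ makes the
complete fans and Cox rings used there unnecessary. The link between absence of
cycles and triangular derivations also appears in \cite{ALS,AZ}.

\begin{theorem} \label{thm_pairs}
The map $H \mapsto (\Lambda,\rho)$ of \S\,\textup{\ref{sect_toric}} induces a
bijection from the set of $T$-conjugacy classes of spherical subgroups of $G$
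standardly embedded in $B^-$ onto the set of admissible pairs. Two such subgroups
are conjugate under $B^-$ if and only if they are conjugate under~$T$.
\end{theorem}

\begin{proof}
\textit{Step 1: the pair determines $H$.} The lattice $\Lambda$ depends only on the
$T$-variety~$Z$. A multiplicative family of semi-invariants $f_\mu$ is unique up to
a substitution $f_\mu \mapsto \mu(t) f_\mu$ with $t \in T$. This substitution keeps
$\rho_\alpha$ and multiplies $c_\alpha$ by~$\alpha(t)$. So $(\Lambda,\rho)$ depends
only on the $B^-$-variety~$Z$, that is, on the $B^-$-conjugacy class of~$H$. As the
simple roots are linearly independent, we can make $c_\alpha = 1$ for all
$\alpha \in \Pi_0$. Hence $(\Lambda,\rho)$ determines the algebra $\CC[Z]$ with the
action of $T$ and of all~$e_{-\alpha}$, and thus the $B^-$-variety~$Z$. Since $eH$
lies in the unique closed $T$-orbit of~$Z$, the pair determines $H$ up to
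$T$-conjugacy.

\textit{Step 2: the Serre relations.} Let $(\Lambda,\rho)$ be a pair with
$\Pi_0 \subset \Lambda$ that satisfies (AP1) and (AP2). On the group algebra
$\CC[\Lambda] = \bigoplus_\mu \CC f_\mu$, put
$\xi_\alpha = \partial_{\rho_\alpha,\alpha}$ for $\alpha \in \Pi_0$ and
$\xi_\alpha = 0$ for the other simple roots. We claim that (AP3) is equivalent to
\begin{equation} \label{eqn_Serre}
(\ad \xi_\alpha)^{1 - \langle \alpha^\vee, \beta \rangle} \xi_\beta = 0
\qquad (\alpha, \beta \in \Pi,\ \alpha \ne \beta).
\end{equation}
Take distinct $\alpha, \beta \in \Pi_0$. If $\langle \rho_\alpha, \beta \rangle$ and
$\langle \rho_\beta, \alpha \rangle$ are non-negative, then either both are~$0$, or
both are $1$ and $\rho_\alpha = \rho_\beta$. By (\ref{eqn_bracket}), $\xi_\alpha$ and
$\xi_\beta$ commute, so (AP3) and (\ref{eqn_Serre}) both hold for these roots.
Otherwise we may assume that $\langle \rho_\alpha, \beta \rangle = -m < 0$ and
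$\langle \rho_\beta, \alpha \rangle = 0$. Then (\ref{eqn_bracket}) gives
\[
(\ad \xi_\alpha)^k \xi_\beta =
m(m-1) \cdots (m-k+1)\, \partial_{\rho_\beta,\, \beta + k\alpha}, \qquad
(\ad \xi_\beta)^2 \xi_\alpha = 0.
\]
So (\ref{eqn_Serre}) holds for $(\alpha,\beta)$ exactly when
$m \le -\langle \alpha^\vee, \beta \rangle$. In that case
$\langle \beta^\vee, \alpha \rangle < 0$, and it holds for $(\beta,\alpha)$ too. The
claim is proved.

The pair attached to a subgroup satisfies (AP1) and (AP2) by
Lemma~\ref{lemma_derivations}, and it satisfies (\ref{eqn_Serre}) because the
$e_{-\alpha}$ do. Hence it is admissible.

\textit{Step 3: existence.} Let $(\Lambda,\rho)$ be admissible, and let
$q_1, \ldots, q_s$ be the distinct nonzero elements among the~$\rho_\alpha$. Draw an
arrow $i \to j$ if $\langle q_i, \beta \rangle < 0$ for some $\beta$ with
$\rho_\beta = q_j$. An oriented cycle would give a periodic sequence of roots
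$\gamma_k \in \Pi_0$ with $\langle \rho_{\gamma_k}, \gamma_{k+1} \rangle < 0$. By
(AP1) and (AP3), consecutive terms would be adjacent in the Dynkin diagram, and
$\gamma_{k+2} \ne \gamma_k$ by (AP2). This cannot happen in a forest. So we may
assume that $i \to j$ implies $i < j$. If $\rho_\alpha = q_j$, then
$\langle q_i, \alpha \rangle$ is non-positive for $i < j$, equals $1$ for $i = j$,
and equals $0$ for $i > j$.

By this triangularity, there are $\mu_1, \ldots, \mu_s \in \Lambda$ dual to
$q_1, \ldots, q_s$. Let $\Lambda_0$ be the common kernel of the~$q_i$, and put
\[
y_j = f_{\mu_j}, \qquad Z = \Spec \CC[\Lambda_0][y_1, \ldots, y_s].
\]
If $\rho_\alpha = q_j$, then
$\xi_\alpha = f_{\mu_j - \alpha}\, \partial/\partial y_j$, where
$f_{\mu_j - \alpha} \in \CC[\Lambda_0][y_1, \ldots, y_{j-1}]$. Give $\CC[\Lambda_0]$
degree $0$ and give $y_1, \ldots, y_s$ positive degrees that increase fast enough.
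Then every $\xi_\alpha$ lowers degrees in~$\CC[Z]$. The Serre relations are defining
relations for $\mathfrak u^-$ \cite[Chapter~VI, Theorem~7]{Ser}. So by Step~2, the
assignment $e_{-\alpha} \mapsto \xi_\alpha$ defines a locally nilpotent action of
$\mathfrak u^-$ on $\CC[Z]$ by derivations. Let $T$ act on $f_\mu$ with
weight~$\mu$. Since $\xi_\alpha$ has weight~$-\alpha$, the two actions integrate to
an action of $B^-$ on~$Z$.

This action is transitive. Indeed, by the Lie--Kolchin theorem, a nonzero
$B^-$-stable ideal of $\CC[Z]$ contains some $f_\mu$ killed by all~$\xi_\alpha$. Then
$\mu \in \Lambda_0$, so $f_\mu$ is invertible. Thus $Z \simeq B^-/H$ with $H$
standardly embedded in~$B^-$. The subgroup $H$ is spherical because $T$ has an open
orbit in~$Z$, and its pair is $(\Lambda,\rho)$ by construction and Step~1.
\end{proof}

\subsection{Admissible maps}

A spherical subgroup $H$ is wonderful if and only if
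$\Lambda_{G/H} = \ZZ\Sigma_{G/H}$ \cite[\S\,30.1]{Tim}. For $H$ standardly embedded
in~$B^-$, Theorem~\ref{thm_main} turns this into $\Lambda = \ZZ\Pi_0$.

We recall Luna's invariant of such a subgroup; see \cite[\S\S\,4.3,~4.4]{Avd15}. The
closure $\overline Z$ of $Z$ in the wonderful completion of $G/H$ is a smooth
complete toric $T$-variety with an action of~$B^-$. For $\alpha \in \Pi$, put
$\varrho_\alpha = 0$ if $U_{-\alpha}$ acts trivially on~$\overline Z$. Otherwise
$\varrho_\alpha$ is the unique primitive generator of a ray of the fan of
$\overline Z$ that is positive on~$\alpha$. The invariant is the matrix $\eta_H$
with entries $\eta_H(\alpha,\beta) = \langle \varrho_\alpha, \beta \rangle$ for
$\beta \in \Pi \cap \Lambda$ and $\eta_H(\alpha,\beta) = 0$ for
$\beta \in \Pi \setminus \Lambda$.

An \textit{admissible map} is an integer matrix $\eta$, indexed by $\Pi \times \Pi$,
with the following properties. All entries are at most~$1$, and the diagonal ones
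are $0$ or~$1$. If $\eta(\alpha,\alpha) = 0$, then the row and the column of
$\alpha$ vanish. If $\eta(\alpha,\beta) = 1$, then the rows of $\alpha$ and $\beta$
coincide. If $\eta(\alpha,\beta) < 0$, then $\eta(\beta,\alpha) = 0$. Finally,
$\eta(\alpha,\beta) \ge \langle \alpha^\vee, \beta \rangle$ for $\alpha \ne \beta$.

\begin{theorem}[{Avdeev, \cite[Theorems~5.31,~5.34]{Avd15}; Luna, \cite{Lu93}}]
\label{thm_AM}
Let $H \subset G$ be a wonderful subgroup standardly embedded in~$B^-$.
\begin{enumerate}
\item
One has $\eta_H(\alpha,\beta) = \langle q_{\varphi[\alpha]}, \beta \rangle$ for
$\alpha, \beta \in \Pi_0$, and all other entries of $\eta_H$ vanish.
\item
One has $\Pi_0 = \{\alpha \mid \eta_H(\alpha,\alpha) = 1\}$. The map
$\Psi_\varphi \mapsto q_\varphi$ is a bijection from the set of equivalence classes
of active roots onto the set of distinct nonzero rows of~$\eta_H$, viewed as linear
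forms on~$\ZZ\Pi_0$. The class corresponding to a row consists of all
$\mu \in \ZZ^+\Pi_0$ on which this form equals $1$ and the other forms vanish.
\item
The map $H \mapsto \eta_H$ induces a bijection from the set of $B^-$-conjugacy
classes of wonderful subgroups of $G$ lying in $B^-$ onto the set of admissible
maps.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lemma_Pi0}, $\varrho_\alpha \ne 0$ exactly when $\alpha \in \Pi_0$. For
such~$\alpha$, formula (\ref{eqn_ord}) shows that $q_{\varphi[\alpha]}$ is the ray
generator attached to the closure of $E_{\varphi[\alpha]}$ in~$\overline Z$. It is
positive on~$\alpha$, so $\varrho_\alpha = q_{\varphi[\alpha]}$. As
$\Pi \cap \Lambda = \Pi_0$, this proves~(a). Every $\varphi$ is of the form
$\varphi[\alpha]$, so (b) follows from (a) and Corollary~\ref{crl_active}.

The rule $\eta(\alpha,\beta) = \langle \rho_\alpha, \beta \rangle$ on
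$\Pi_0 \times \Pi_0$, extended by zero, identifies admissible pairs having
$\Lambda = \ZZ\Pi_0$ with admissible maps, as one sees by comparing the two
definitions. So (c) follows from (a) and Theorem~\ref{thm_pairs}.
\end{proof}

\begin{example}
Let $G$ be of type $\mathsf G_2$, with $\alpha_1$ short, and let $\eta$ have rows
$(1,-2)$ and $(0,1)$. By Theorem~\ref{thm_AM}(b), the classes of active roots are
$\{\alpha_1\}$ and $\{2\alpha_1 + \alpha_2\}$. The coroots take the values $(2,-3)$
and $(-1,2)$ on $(\alpha_1,\alpha_2)$. By Theorem~\ref{thm_main}(d), the four colors
therefore take the values $(1,-2)$, $(0,1)$, $(1,-1)$, $(-1,1)$. This is system
No.~2 of type $\mathsf G_2$ in \cite[Appendix~B]{Avd15}.
\end{example}

\end{document}
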